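\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Parametrizing deformations of letterplace ideals]
{Rigid deformations of quadratic letterplace ideals by a Laurent
parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

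\begin{abstract}
Let $P$ be a poset whose Hasse diagram is a rooted tree. Fl{\o}ystad and
Nematbakhsh proved that the letterplace ideal $L(2,P)$ is unobstructed, and
that all its deformations come from an explicit rigid ideal $J(2,P)$ defining
a flat family over a polynomial ring. We give a short proof. The family is
parametrized by Laurent polynomials, and at one point of the base these become
Laurent monomials which tell the standard monomials of $L(2,P)$ apart. This
gives flatness with no computation of syzygies. It also shows that $J(2,P)$ is
prime.
\end{abstract}

\maketitle

\section{Introduction}

Perturbing the generators of a monomial ideal is easy. The work lies in
showing that the resulting family is flat, and the usual way is to lift the
relations between the generators one by one. Can this be avoided when the
equations are large? It can if the family has a parametrization. One then only
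has to see that the monomials outside the ideal stay linearly independent, and
this may be tested at any convenient point of the base. We carry this out for
the deformations of quadratic letterplace ideals.

\medskip
\noindent{\it The ideals.}
The letterplace ideal $L(2,P)$ of a finite poset $P$ has one generator
$x_py_q$ for each pair $p\le q$. By Herzog and Hibi \cite{HH}, the edge ideal
of every Cohen--Macaulay bipartite graph is of this kind. When $P$ is a rooted
tree, Fl{\o}ystad and Nematbakhsh \cite{FN} perturb the generators by products
of recursively defined determinants. They obtain an ideal $J(2,P)$ with
coefficients in a polynomial ring $B$, recalled in Definition \ref{def:J}.

\medskip
\noindent{\it Results.}
We prove their main theorem, for every rooted tree and over every field. It
consists of the following statements.
\begin{itemize}
\item The explicit ideal $J(2,P)$ defines a deformation of $L(2,P)$ which is
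{\it flat} over all of $B$, Theorem \ref{thm:flat}.
\item The ideal $J(2,P)$ is {\it rigid}, Theorem \ref{thm:rigid}.
\item The family is {\it complete}: the infinitesimal deformations of $L(2,P)$
are exactly the ideals obtained from $J(2,P)$ by changing coordinates and
setting the parameters to zero. Hence $L(2,P)$ is {\it unobstructed}, Theorem
\ref{thm:all}.
\item The ideal $L(2,P)$ is a {\it smooth point} of every multigraded Hilbert
scheme on which it lies, Theorem \ref{thm:hilb}.
\end{itemize}
The argument also shows that $J(2,P)$ is prime, and that its quotient ring is
free over $B$ with the standard monomials of $L(2,P)$ as a basis.

\medskip
\noindent{\it The earlier proof.}
The only other proof we know is the original one. Its core is
\cite[Section 7]{FN}, where the relations of $L(2,P)$ are lifted by means of
five auxiliary results, with repeated Laplace expansions into smaller minors.
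To conclude from there, it needs a positive grading established by a separate
induction in \cite[Section 5]{FN}.

What is new here is the replacement of both steps by the parametrization and
its monomial specialization, Lemmas \ref{lem:param} and \ref{lem:indep}. We
expand no determinant. We use only that the signed maximal minors of an
$n\times(n+1)$ matrix with zero row sums are equal, a fact familiar from the
matrix-tree theorem. The grading comes out as a corollary. From flatness
onwards we keep the strategy of \cite{FN}, which is to reduce everything to
first order deformations of $L(2,P)$, and we give short versions of these more
standard steps.

\medskip
\noindent{\it Standard monomials and Laurent polynomials.}
Proving that monomials span by rewriting, and that they are independent by a
parametrization, is the classical method for algebras with straightening laws;
see for instance Hibi \cite{Hi}. Cluster algebras, which lie in Laurent
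polynomial rings, give flat deformations of Stanley--Reisner rings in
\cite{BMN,INT}. Closest to our formulas are the linear Laurent phenomenon
algebras of Lam and Pylyavskyy \cite[Section 4]{LP}, whose cluster monomials
form a basis by \cite{DTW}. When $P$ is a star, our Laurent polynomials are
essentially weighted versions of some of their cluster variables for a
complete graph. No result from these papers is used below.

\medskip
\noindent{\it Cotangent cohomology.}
The first order deformations of $L(2,P)$ were found in
\cite[Corollary 6.11]{FN}. Edge ideals in general are treated in
\cite{ABHL,Ne}. We rederive what we need by splitting a multidegree into its
positive and negative parts, following Altmann and Christophersen \cite{AC}.

\medskip
\noindent{\it Multigraded Hilbert schemes.}
A supplement to the main theorem, \cite[Corollary 9.6]{FN}, describes the
ideals in an open subset of the Hilbert scheme. We recover this description
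for positive gradings. For other gradings we prove only a weaker form, and
Remark \ref{rem:positive} explains why. The four statements above carry no
such restriction.

\medskip
\noindent{\it Organization of the paper.}
Section \ref{sec:family} recalls the family and Section \ref{sec:param}
parametrizes it. Flatness and the gradings are in Section \ref{sec:flat}.
Section \ref{sec:first} treats first order deformations. From these we get
rigidity in Section \ref{sec:rigid}, and the remaining statements in Section
\ref{sec:hilb}.

\section{Letterplace ideals and their family of deformations}
\label{sec:family}

We fix notation and recall the construction of \cite[Section 3]{FN}. Let $\kk$
be a field. Let $P$ be a finite rooted tree: it has a least element $\rho$,
and the elements below any given element form a chain. We write $a\prec b$ if
$b$ covers $a$, and call $b$ a child of $a$. Put
\[ S=\kk[x_p,y_p : p\in P],\qquad L=L(2,P)=(x_py_q : p\le q). \]
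(In \cite{FN} the variables are written $p_1$ and $p_2$.) A monomial of $S$ is
{\it standard} if it is not in $L$.

Take a variable $u_{q,b}$ whenever $a\prec b$, $q\ge a$ and $q\not\ge b$. So
either $q=a$, or $q\ge c$ for exactly one child $c\ne b$ of $a$. Take one more
variable $u_{\emptyset,\rho}$. Let $B$ be the polynomial ring in the $u$'s,
let $\mm\subseteq B$ be the ideal they generate, and let $R=B\otimes_\kk S$.
With the convention $y_\emptyset=1$, put
\[ T(p)=\sum_q u_{q,p}\,y_q, \]
summing over all $q$ for which $u_{q,p}$ is defined.

Polynomials $S_a(q)\in R$, for $a\le q$, are defined by descending induction
on $a$. Let $b^1,\dots,b^n$ be the children of $a$ and put $b^0=a$. The matrix
$M(a)$ has rows indexed by $b^1,\dots,b^n$, columns indexed by
$b^0,\dots,b^n$, and entries
\[ M(a)_{b,c}=\begin{cases}
 -u_{a,b} & \text{if } c=a,\\
 x_b & \text{if } c=b,\\
 -\sum_{q\ge c}u_{q,b}\,S_c(q) & \text{otherwise.}
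\end{cases} \]
Its {\it signed maximal minor} $D(a)^{b^i}$ is $(-1)^i$ times the determinant
left after deleting column $b^i$. For $n=0$ this means $D(a)^a=1$. Now set
\[ S_a(a)=D(a)^a,\qquad
   S_a(q)=D(a)^b\,S_b(q)\quad\text{for } a\prec b\le q. \]

\begin{definition}[{\cite[Definition 3.1]{FN}}]\label{def:J}
The ideal $J=J(2,P)\subseteq R$ is generated by
\[ f_{pq}=x_py_q-T(p)S_p(q),\qquad p\le q. \]
\end{definition}

We write $A=R/J$. Since $T(p)\in\mm R$, we have $A/\mm A=S/L$.

\section{A parametrization of the family}
\label{sec:param}

The equations $f_{pq}=0$ say that the ratio $S_p(q)/y_q$ equals $x_p/T(p)$,
whatever $q$ is. In this section we write down that ratio.

Let $N(a)$ be the matrix of the same shape as $M(a)$ with entries
\[ N(a)_{b,c}=\begin{cases}
 -u_{a,b}\,y_a & \text{if } c=a,\\
 T(b) & \text{if } c=b,\\
 -\sum_{q\ge c}u_{q,b}\,y_q & \text{otherwise.}
\end{cases} \]
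By the definition of $T(b)$, the first column is minus the sum of the others.
So all signed maximal minors of $N(a)$ are equal. Call their common value
$\Delta_a$; it is $1$ when $a$ is maximal. In the Laurent polynomial ring
$B[y^{\pm1}]=B[y_p^{\pm1}:p\in P]$ put
\[ \lambda_a=\prod_{r\ge a}\frac{\Delta_r}{y_r}
   =\frac{\Delta_a}{y_a}\prod_{a\prec b}\lambda_b , \]
and define a homomorphism of $B$-algebras
\[ \Phi:R\longrightarrow B[y^{\pm1}],\qquad
   y_p\mapsto y_p,\quad x_p\mapsto\lambda_pT(p). \]

\begin{lemma}\label{lem:param}
For all $a\le q$ we have $\Phi(S_a(q))=\lambda_ay_q$. Hence $\Phi(J)=0$.
\end{lemma}

\begin{proof}
By descending induction, assume the formula for the children $b^1,\dots,b^n$
of $a$, if there are any. Comparing entries gives
\[ \Phi(M(a))=N(a)\cdot\diag(y_a^{-1},\lambda_{b^1},\dots,\lambda_{b^n}). \]
The product of $\Delta_a$ and all these diagonal entries is $\lambda_a$.
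Taking signed maximal minors we therefore get
\[ \Phi(D(a)^a)\,y_a^{-1}=\lambda_a,\qquad
   \Phi(D(a)^b)\,\lambda_b=\lambda_a\quad\text{for } a\prec b. \]
The first equation is the case $q=a$. For $a\prec b\le q$ the second gives
$\Phi(S_a(q))=\Phi(D(a)^b)\lambda_by_q=\lambda_ay_q$. Finally
$\Phi(f_{pq})=\lambda_pT(p)y_q-T(p)\lambda_py_q=0$.
\end{proof}

\begin{example}
Let $P$ consist of a root $a$ and two children $b,c$. Then
\[ M(a)=\begin{bmatrix}-u_{a,b}&x_b&-u_{c,b}\\
                       -u_{a,c}&-u_{b,c}&x_c\end{bmatrix},\qquad
   N(a)=\begin{bmatrix}-u_{a,b}y_a&T(b)&-u_{c,b}y_c\\
                       -u_{a,c}y_a&-u_{b,c}y_b&T(c)\end{bmatrix}, \]
and the parametrization is
\[ x_b=\frac{T(b)}{y_b},\qquad x_c=\frac{T(c)}{y_c},\qquad
   x_a=u_{\emptyset,a}\,
   \frac{T(b)T(c)-u_{b,c}u_{c,b}\,y_by_c}{y_ay_by_c}. \]
\end{example}

\section{Flatness and gradings}
\label{sec:flat}

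We show that the standard monomials are a basis of $A$ over $B$.

\begin{lemma}\label{lem:span}
The standard monomials span $A$ as a $B$-module.
\end{lemma}

\begin{proof}
By its recursive definition, $S_p(q)$ involves $x_r$ only for $r>p$. Order the
monomials of $S$ lexicographically, with the $x$'s larger than the $y$'s, and
with $x_p$ larger than $x_r$ whenever $p<r$. As a polynomial with coefficients
in $B$, each $f_{pq}$ is then monic with leading monomial $x_py_q$. Now apply
the division algorithm.
\end{proof}

\begin{lemma}\label{lem:indep}
The images under $\Phi$ of the standard monomials are linearly independent
over $B$.
\end{lemma}

\begin{proof}
They lie in the free $B$-module $B[y^{\pm1}]$. It suffices to prove
independence over $\kk$ after one specialization $B\to\kk$, because $B$ is a
domain and a minor with a nonzero value is nonzero.

Send $u_{\emptyset,\rho}$ and all $u_{a,b}$ with $a\prec b$ to $1$, and the
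other $u$'s to $0$. Then $T(\rho)=1$, and $T(b)=y_a$ for $a\prec b$. Without
its first column $N(a)$ becomes diagonal, so $\Delta_a=\prod_{a\prec b}T(b)$.
In terms of the Laurent monomials $z_r=y_r/T(r)$ we obtain
\[ \Phi(x_p)=\prod_{r\ge p}z_r^{-1},\qquad y_q=\prod_{r\le q}z_r. \]
The second formula shows that the $z_r$ are a basis of the group of Laurent
monomials in the $y$'s. The image of $\prod_p x_p^{\alpha_p}y_p^{\beta_p}$ is
the Laurent monomial in which $z_r$ has exponent
\[ e_r=\sum_{q\ge r}\beta_q-\sum_{p\le r}\alpha_p. \]
If both sums are positive, our monomial is divisible by some $x_py_q$ with
$p\le r\le q$. So for a standard monomial the two sums are $\max(e_r,0)$ and
$\max(-e_r,0)$. As $r$ varies, these sums determine $\beta$ by descending
induction and $\alpha$ by ascending induction. Thus distinct standard
monomials go to distinct Laurent monomials.
\end{proof}

\begin{theorem}\label{thm:flat}
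The ring $A=R/J$ is a free $B$-module with the standard monomials as a basis.
In particular it is a flat deformation of $S/L$ over $B$. Moreover
$J=\ker\Phi$, so $J$ is prime.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:param}, $\Phi$ induces a $B$-linear map $A\to B[y^{\pm1}]$.
By Lemmas \ref{lem:span} and \ref{lem:indep}, it sends a spanning family to an
independent one. So the family is a basis and the map is injective.
\end{proof}

By a grading of a polynomial ring we always mean one in which the variables
are homogeneous.

\begin{corollary}\label{cor:grading}
\leavevmode
\begin{itemize}
\item[a.] The ideal $J$ is homogeneous for a $\ZZ$-grading of $R$ in which all
variables have positive degree.
\item[b.] Every grading of $S$ by an abelian group extends to a grading of $R$
for which $J$ is homogeneous.
\end{itemize}
\end{corollary}

\begin{proof}
Choose any elements $\deg y_p$ and $\tau_p$ of an abelian group, for $p\in P$,
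and put $\deg u_{q,p}=\tau_p-\deg y_q$. Then $T(p)$ has degree $\tau_p$, and
the entries in row $b$ of $N(a)$ have degree $\tau_b$. So $\Phi$ preserves
degrees, and its kernel is homogeneous, if we set
\[ \deg x_p=\sum_{r\ge p}(\tau_r-\deg y_r). \]
For part a take $\deg y_p=1$ and $\tau_p=2$. For part b solve this
unitriangular system for the $\tau_p$.
\end{proof}

\section{First order deformations}
\label{sec:first}

The next proposition says that the family accounts for all first order
deformations of $L$. Derivations are $\kk$-linear throughout. Note that a
derivation from $R$ to an $A$-module restricts to an $R$-linear map on $J$.

\begin{proposition}\label{pro:first}
Every $R$-linear map $J\to S/L$ is the restriction of a derivation $R\to S/L$.
\end{proposition}

\begin{proof}
Flatness gives $J\cap\mm R=\mm J$. So $J/\mm J=L$ and
$\Hom_R(J,S/L)=\Hom_S(L,S/L)$. The derivations $\partial/\partial x_p$ and
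$\partial/\partial y_p$ of $R$ induce the same partial derivatives on $L$.

Put $X_p=\prod_{p\prec b}x_b$. Modulo $\mm$, the only nonzero entries of
$M(p)$ are the $x_b$. So $S_p(p)\equiv X_p$, and $S_p(q)\equiv0$ for $q>p$.
Since each $T(p)$ lies in $\mm R$, it follows that
$-\partial/\partial u_{s,p}$ induces the map
\[ \theta_{s,p}:L\to S/L,\qquad x_py_p\mapsto y_sX_p,\quad
   \text{all other generators}\mapsto0. \]
We show that these maps and the partial derivatives generate $\Hom_S(L,S/L)$.

This module is graded by the Laurent monomials in the variables of $S$. Let
$\psi\ne0$ be homogeneous of degree $w/v$, where $w$ and $v$ are coprime
monomials. A generator $g$ of $L$ goes to a scalar multiple of $wg/v$ if $v$
divides $g$, and to zero otherwise. Thus $v$ divides a generator, and $v\ne1$
because $wg\in L$. There are two cases.

\medskip
\noindent 1. {\it The monomial $v$ is a variable.} Say $v=x_p$; the argument
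for $y_p$ is symmetric. Write $\psi(x_py_q)=c_q\,wy_q$ with $c_q\in\kk$, for
$q\ge p$. If $wy_q$ and $wy_r$ are standard, so is $wy_qy_r$, since a generator
of $L$ contains only one $y$. Then $y_r\psi(x_py_q)=y_q\psi(x_py_r)$ gives
$c_q=c_r$. Hence $\psi$ is a scalar multiple of $w\,\partial/\partial x_p$.

\medskip
\noindent 2. {\it The monomial $v$ is a generator $x_py_q$.} After scaling,
$\psi$ sends $x_py_q$ to the standard monomial $w$ and kills the other
generators. Let
\[ F=\{s : x_r\mid w\text{ for some } r\le s\},\qquad
   O=\{r : y_s\mid w\text{ for some } s\ge r\}. \]
These sets are disjoint as $w$ is standard. If $r\le q$ and $r\ne p$, then
$x_rw=x_p\psi(x_ry_q)=0$ in $S/L$, so $r\in O$. In the same way, $s\in F$ if
$s\ge p$ and $s\ne q$. For $p<q$ we would get $q\in O$ and $p\in F$, hence
$q\in F\cap O$. Therefore $p=q$.

Now $O$ contains all $r<p$ and $F$ contains all $s>p$. As $F$ and $O$ are
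disjoint and $w$ is coprime to $x_py_p$, no $x_r$ with $r\le p$ and no $y_s$
with $s\ge p$ divides $w$. Each child $b$ of $p$ is in $F$, which forces
$x_b\mid w$. If $p$ has a parent $a$, then $a\in O$, which forces $y_s\mid w$
for some $s\ge a$ with $s\not\ge p$. If $p=\rho$, take $s=\emptyset$. In both
cases $y_sX_p$ divides $w$, so $\psi$ is a multiple of $\theta_{s,p}$.
\end{proof}

\begin{remark}
The map $\theta_{s,p}$ is nonzero, and its degree $y_sX_p/(x_py_p)$ is not a
monomial multiple of the degree of another of our generators. So the variables
of $B$ correspond to a minimal generating set of the cotangent module
$T^1(S/L)$, the quotient of $\Hom_S(L,S/L)$ by the submodule generated by the
partial derivatives.
\end{remark}

\section{Rigidity of the family}
\label{sec:rigid}

We now pass from maps with values in $S/L$ to maps with values in $A$.

\begin{theorem}\label{thm:rigid}
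The ideal $J$ is rigid: every $R$-linear map $\psi:J\to A$ is the restriction
of a derivation $R\to A$. In other words $T^1(A)=0$.
\end{theorem}

\begin{proof}
Since $A$ is free over $B$, the $R$-module $\mm^nA/\mm^{n+1}A$ is a finite
direct sum of copies of $S/L$. By Proposition \ref{pro:first}, any linear map
from $J$ to this module extends to a derivation of $R$. That derivation lifts
to $\mm^nA$, as $R$ is a polynomial ring. So by induction we can write, for
every $n$,
\[ \psi=\delta|_J+\psi',\qquad \delta\in\Der(R,A),\quad
   \psi'(J)\subseteq\mm^nA. \]

Use the grading of Corollary \ref{cor:grading}a. We may assume that $\psi$ is
homogeneous, of degree $d$ say. Let $J$ be generated in degrees at most $e$,
and take $n>d+e$. Since $\mm^nA$ lies in degrees at least $n$, the degree $d$
part of $\psi'$ is zero. Hence $\psi$ is the restriction of the degree $d$
part of $\delta$.
\end{proof}

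\section{Infinitesimal deformations and the Hilbert schemes}
\label{sec:hilb}

It remains to show that $J$ gives every deformation of $L$, and to draw the
consequences for Hilbert schemes.

\subsection{Coordinate changes}
Let $(C,\mm_C)$ be a local artinian $\kk$-algebra with residue field $\kk$,
and write $S_C=S\otimes_\kk C$. A {\it deformation} of $L$ over $C$ is an
ideal $I\subseteq S_C$ with image $L$ in $S$, such that $S_C/I$ is flat over
$C$. We use the standard criterion \cite[Corollary A.11]{Ser}: lifts of the
generators of $L$ generate a deformation if every relation between the
generators lifts to a relation between the lifts.

Let $\pi:R\to S$ be the map setting all $u$'s to zero. A {\it substitution}
over $C$ is a $\kk$-algebra map $\sigma:R\to S_C$ which reduces to $\pi$
modulo $\mm_C$. In other words, it is an infinitesimal coordinate change in
$R$ followed by setting the $u$'s to zero. We write $(\sigma J)$ for the ideal
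generated by $\sigma(J)$.

\begin{lemma}\label{lem:lift}
Let $0\ne\epsilon\in\mm_C$ with $\epsilon\,\mm_C=0$. Let $I$ be a deformation
and $\sigma$ a substitution over $C$, with
$\sigma(J)\subseteq I+\epsilon S_C$. Then there is a derivation
$\delta:R\to S$ along $\pi$, sending each variable to a linear combination of
standard monomials, such that the substitution $\sigma-\epsilon\delta$ maps
$J$ into $I$.

If $I$ is homogeneous and $\sigma$ preserves degrees, for a grading as in
Corollary \ref{cor:grading}b, then $\delta$ can be taken of degree zero.
\end{lemma}

\begin{proof}
By flatness, $\epsilon\cdot(S_C/I)\cong S/L$. So there is an $R$-linear map
$\psi:J\to S/L$ with $\sigma(f)\equiv\epsilon\psi(f)$ modulo $I$. Extend
$\psi$ to a derivation by Proposition \ref{pro:first}. In the graded case
$\psi$ has degree zero, and we keep only the degree zero part of the
derivation. Writing its values on the variables in terms of standard monomials
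defines $\delta$. The map $\sigma-\epsilon\delta$ is multiplicative because
$\epsilon^2=0$ and $\epsilon\sigma=\epsilon\pi$.
\end{proof}

\begin{theorem}\label{thm:all}
The deformations of $L$ over $C$ are exactly the ideals $(\sigma J)$, where
$\sigma$ is a substitution over $C$. Consequently $L$ is unobstructed: every
deformation lifts along every surjection $C'\to C$ of such algebras.
\end{theorem}

\begin{proof}
Since $J\cap\mm R=\mm J$, each relation between the $x_py_q$ lifts to a
relation between the $f_{pq}$. Applying $\sigma$ lifts it to a relation
between the $\sigma(f_{pq})$. So $(\sigma J)$ is a deformation.

Conversely, let $I$ be a deformation. We find a substitution $\sigma$ with
$\sigma(J)\subseteq I$ by induction on the length of $C$. For $C=\kk$ take
$\pi$. Otherwise choose $\epsilon$ as in Lemma \ref{lem:lift}, take such a
substitution over $C/(\epsilon)$, lift it to $C$, and correct it by the lemma.
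Flatness gives $I/\mm_CI=L$, so $I=(\sigma J)+\mm_CI$. As $\mm_C$ is
nilpotent, $I=(\sigma J)$.

Finally, a substitution lifts to $C'$ by lifting the images of the variables.
\end{proof}

\subsection{The multigraded Hilbert scheme}
Grade $S$ by an abelian group, and extend the grading to $R$ by Corollary
\ref{cor:grading}b. Assume that it is {\it admissible}, meaning that each
$h(g)=\dim_\kk(S/L)_g$ is finite. The grading of $S$ is {\it positive} if
$S_0=\kk$. By Haiman and Sturmfels \cite[Theorem 1.1]{HS} there is a
quasiprojective scheme $H$ whose points over a $\kk$-algebra $K$ are the
homogeneous ideals $I\subseteq S_K$ with each $(S_K/I)_g$ locally free of rank
$h(g)$.

We use the infinitesimal criterion \cite[17.14.2]{EGA}: a morphism of
$\kk$-schemes of finite type is smooth at a rational point if it has the
lifting property there for all surjections $C\to C/(\epsilon)$ as in Lemma
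\ref{lem:lift}.

\begin{theorem}\label{thm:hilb}
For every admissible grading, $L$ is a smooth point of $H$.
\end{theorem}

\begin{proof}
The $C$-points of $H$ supported at $L$ are the homogeneous deformations of
$L$. By the graded part of Lemma \ref{lem:lift}, the proof of Theorem
\ref{thm:all} shows that they are the ideals $(\sigma J)$ with $\sigma$
preserving degrees. Such a $\sigma$ lifts to a degree preserving substitution
along any surjection $C'\to C$.
\end{proof}

The same lemma describes the ideals near $L$.

\begin{proposition}\label{pro:open}
There is an open neighbourhood $U$ of $L$ in $H$ with the following property.
For each point $I$ of $U$ over an algebraically closed field $K$, there is a
degree preserving $\kk$-algebra map $\sigma:R\to S_K$ with
$I=(\sigma J)+I^2$. If the grading of $S$ is positive, then $I=(\sigma J)$.
\end{proposition}

\begin{proof}
Let $W$ be the finite-dimensional affine space of degree preserving algebra
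maps $R\to S$ that send each variable to a linear combination of standard
monomials. Let $Z\subseteq W\times H$ be the closed subscheme of pairs
$(\sigma,I)$ with $\sigma(J)\subseteq I$. By Lemma \ref{lem:lift}, the
projection $Z\to H$ is smooth at $z=(\pi,L)$, and hence open near $z$.

For the universal pair over $Z$, the module $I/((\sigma J)+I^2)$ is finitely
generated over $(S\otimes\mathcal O_Z)/I$, so its graded pieces are coherent
on $Z$. Its fibre at $z$ is zero. By Nakayama's lemma, applied in the finitely
many degrees of its generators, it vanishes near $z$. Let $U$ be the image of
a small open neighbourhood of $z$. The last assertion is the graded Nakayama
lemma.
\end{proof}

This section uses only flatness, homogeneity and Proposition \ref{pro:first},
all of which persist when new variables are adjoined to both $S$ and $R$. So
its results also hold for the extension of $L$ to a larger polynomial ring,
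the setting of the applications in \cite[Section 9]{FN}.

\begin{remark}\label{rem:positive}
In \cite[Corollary 9.6]{FN} the equality $I=(\sigma J)$ on an open set is
stated for all admissible gradings. The argument there needs the Hilbert
function of $(\sigma J)$ to be constant near $\pi$, as $\sigma$ varies in a
finite-dimensional space of degree preserving maps. Without positivity this
can fail. Let $P$ be a point, so that $J=(xy-u)$, and let $\deg x=1$ and
$\deg y=-1$. Sending $u$ to $tx^2y^2$ gives the ideal $(xy-tx^2y^2)$. In
degree zero its quotient has dimension $1$ for $t=0$, and dimension $2$ for
all $t\ne0$. For gradings that are not positive we therefore claim only the
equality modulo $I^2$ in Proposition \ref{pro:open}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHL}
K.~Altmann, M.~Bigdeli, J.~Herzog and D.~Lu,
\emph{Algebraically rigid simplicial complexes and graphs},
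arXiv:1503.08080.

\bibitem{AC}
K.~Altmann and J.~A.~Christophersen,
\emph{Cotangent cohomology of Stanley--Reisner rings},
Manuscripta Math. \textbf{115} (2004), 361--378.

\bibitem{BMN}
L.~Bossinger, F.~Mohammadi and A.~N\'ajera Ch\'avez,
\emph{Families of Gr\"obner degenerations, Grassmannians and universal cluster
algebras}, arXiv:2007.14972.

\bibitem{DTW}
G.~Z.~Dantas e Moura, R.~C.~Telekicherla Kandalam and D.~Woodruff,
\emph{Cluster monomials in graph Laurent phenomenon algebras},
Algebr. Comb. \textbf{8} (2025), 997--1019.

\bibitem{FN}
G.~Fl{\o}ystad and A.~Nematbakhsh,
\emph{Rigid ideals by deforming quadratic letterplace ideals},
arXiv:1605.07417. Numbering refers to the arXiv version.

\bibitem{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{HS}
M.~Haiman and B.~Sturmfels,
\emph{Multigraded Hilbert schemes},
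J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{HH}
J.~Herzog and T.~Hibi,
\emph{Distributive lattices, bipartite graphs and Alexander duality},
J. Algebraic Combin. \textbf{22} (2005), 289--302.

\bibitem{Hi}
T.~Hibi,
\emph{Distributive lattices, affine semigroup rings and algebras with
straightening laws},
Adv. Stud. Pure Math. \textbf{11} (1987), 93--109.

\bibitem{INT}
N.~Ilten, A.~N\'ajera Ch\'avez and H.~Treffinger,
\emph{Deformation theory for finite cluster complexes},
arXiv:2111.02566.

\bibitem{LP}
T.~Lam and P.~Pylyavskyy,
\emph{Linear Laurent phenomenon algebras},
arXiv:1206.2612.

\bibitem{Ne}
A.~Nematbakhsh,
\emph{Cotangent cohomology of quadratic monomial ideals},
arXiv:1609.06274.

\bibitem{Ser}
E.~Sernesi,
\emph{Deformations of algebraic schemes},
Grundlehren Math. Wiss., vol.~334, Springer, 2006.

\end{thebibliography}

\end{document}
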